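\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}

\renewcommand{\iff}{\leftrightarrow}
\renewcommand{\phi}{\varphi}
\newcommand{\CHL}{{\sf CHL}}
\newcommand{\GL}{{\sf GL}}
\newcommand{\EA}{{\sf EA}}
\newcommand{\col}{{\sf B}}
\newcommand{\mk}{{\sf m}}
\newcommand{\tbox}{\Box^{\bullet}}
\newcommand{\tdia}{\Diamond^{\bullet}}
\newcommand{\sub}[2]{{#1{\downarrow}#2}}
\newcommand{\num}[1]{\overline{#1}}

\title{Cyclic Henkin Logic and the Failure of Collection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the provability logic of the $\Sigma_1$-axiomatisations of an arbitrary c.e.\ extension $T$ of Elementary Arithmetic \EA. It is a decidable extension $\CHL_T$ of Visser's Cyclic Henkin Logic \CHL, and it is already the logic of one axiomatisation under one interpretation. For \EA\ itself we obtain precisely \CHL.

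Visser showed that \CHL\ plus the third L\"ob condition is synonymous with L\"ob's Logic \GL. We extend this to a dichotomy. If $\CHL_T\neq\CHL$, then $\CHL_T$ is synonymous with its acyclic fragment. If $\CHL_T=\CHL$, then no finite stock of definable operators makes all fixed points explicit.

Finally, we give a $\Sigma_1$-axiomatisation of \EA\ that satisfies all three L\"ob conditions and whose logic properly extends \GL.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about provability from a set of axioms that is given by a $\Sigma_1$-formula $\tau$. Without $\Sigma_1$-collection, the resulting predicate $\Box_\tau$ need not be $\Sigma_1$. Visser \cite{look} discovered that it nevertheless obeys L\"ob's Rule, and he gave an example over \EA\ where the third L\"ob condition fails. In \cite{chl} he designed Cyclic Henkin Logic, \CHL, for such predicates. Its formulas are graphs, so that all modalised fixed points are present. He proved that \CHL\ is arithmetically sound. He also proved that $\GL^\circ$, which is \CHL\ plus the third L\"ob condition, is synonymous with \GL: in $\GL^\circ$ the cycles can be eliminated.

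Is \CHL\ the whole logic of these predicates? And for which theories can the cycles be eliminated? We answer both questions for every c.e.\ theory $T\supseteq\EA$ in the language of arithmetic, with no soundness assumption.

The answers are stated in terms of \emph{patterns}. These are the expressions built from $\top$ and one atom $\mk$ by $\wedge$ and $\Diamond$. In arithmetic we read $\mk$ as `collection fails'. In modal logic we read it as `transitivity fails'. Let $\Gamma_T$ be the set of patterns that $T$ refutes, and let $\CHL_T$ be \CHL\ plus the negations of their modal readings. (The precise definitions are in Subsections~\ref{patterns} and \ref{sound}.) We prove the following.

\begin{enumerate}[A.]
\item $\CHL_T$ is sound for every $\Sigma_1$-axiomatisation of $T$. It is complete for a single such axiomatisation and a single interpretation. It is decidable, and finitely axiomatised over \CHL. (Theorem~\ref{main}.)
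\item If $\Gamma_T\neq\emptyset$, then $\CHL_T$ is synonymous with its acyclic fragment. If $\Gamma_T=\emptyset$, then $\CHL_T=\CHL$, and no finite stock of definable operators gives explicit definability. The latter case applies to all $\Sigma_1$-sound theories with $\Sigma_3$ axioms, such as \EA. (Theorem~\ref{dichotomy}.)
\item Some $\Sigma_1$-axiomatisation of \EA\ satisfies the three L\"ob conditions and validates $\Box\Box\Box\bot\to\Box(\Box p\vee\Box\neg p)$. So Solovay's Theorem fails for it. (Theorem~\ref{example}.)
\end{enumerate}

The synonymy of \cite{chl} corresponds to excluding the pattern $\mk$. At the end of \cite{chl} it is asked whether a $\Sigma_1$-axiomatisation of \EA\ can have a G\"odel sentence without explicit definition. By A and B, it can. It is also asked whether the transitive closure of $\Box_\tau$ always has the logic \GL. By C, it does not. On the way we obtain a direct proof of Kripke completeness for \CHL. In \cite{chl} that theorem is announced on the basis of joint work with Litak, and a direct proof is left open.

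The closest earlier completeness theorems are Kurahashi's. For extensions of {\sf PA}, he realised {\sf K} \cite{kurK} and Sacchetti's logics \cite{kurS} by $\Sigma_2$-numerations. In \cite[Appendix A]{kurAll} he realised {\sf K} by a $\Sigma_1$ provability predicate, built directly rather than from a set of axioms. Over {\sf PA}, a $\Sigma_1$ set of axioms always yields the L\"ob conditions. Our theorem shows that over \EA\ it can yield {\sf K}. Explicit fixed points in logics below \GL\ were studied by Sacchetti \cite{sacc} and by Kurahashi and Okawa \cite{kuok}.

The idea of exploiting the failure of collection is due to Visser \cite{look}. Our arithmetical completeness proof adapts Solovay's \cite{solo}. The main new ingredient is Lemma~\ref{limit}: wherever collection fails, a $\Sigma_1$ set of axioms can behave as if it contained the limit of a computable sequence of sentences.

\subsection{Plan of the Paper}
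Section~\ref{prelim} fixes notation. In Section~\ref{modal} we introduce the pattern logics and prove their Kripke completeness. Section~\ref{explicit} treats explicit definability. Results A and B are proved in Section~\ref{arith}, and result C in Section~\ref{exsec}.

\subsection{Prerequisites}
We assume basic provability logic, as in \cite{bool,arbe}, and the arithmetisation of syntax in \EA, as in \cite{hapu}. What we need from \cite{chl} is restated below.

\section{Preliminaries}\label{prelim}
In this section we collect the modal and the arithmetical background.

\subsection{Cyclic Syntax}
A \emph{formula} is a finite rooted graph with ordered successors, in which every vertex can be reached from the root. The vertices are labeled by variables, $\top$, $\bot$, $\neg$, $\wedge$, $\vee$, $\to$ or $\Box$, with the appropriate number of successors. Every cycle must contain a $\Box$-occurrence. The acyclic formulas form the ordinary modal language.

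We write $\sub\phi a$ for the formula generated by the vertex $a$, and $S_0a$ for the first successor of $a$. If $p$ is modalised in $\phi$, then $\digamma p.\phi$ is obtained by identifying the occurrences of $p$ with the root. \emph{Guard induction} proves a property of all vertices by checking it for the $\Box$-occurrences and showing that every other vertex inherits it from its successors. \emph{Guard recursion} is the corresponding method of definition.

The axioms of \CHL\ are the instances of tautologies, $\Box(\phi\to\psi)\to(\Box\phi\to\Box\psi)$, and $\phi\iff\psi$ for bisimilar $\phi,\psi$. The rules are modus ponens, necessitation and L\"ob's Rule: from $\Box\phi\to\phi$ infer $\phi$. Extensions of \CHL\ are always closed under these rules and under substitution. We put $\tbox\phi:=\digamma p.\Box(\phi\wedge p)$, for fresh $p$, and $\tdia\phi:=\neg\tbox\neg\phi$. We use the following facts from \cite[Sections 3 and 4]{chl}.
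\begin{itemize}
\item In \CHL, $\sub\phi a$ is equivalent to the label of $a$ applied to the formulas generated by the successors of $a$.
\item In \CHL, we have $\tbox\phi\iff\Box(\phi\wedge\tbox\phi)$, and $\tbox$ satisfies \GL.
\item In $\GL^\circ:=\CHL+(\Box p\to\Box\Box p)$, we have $\tbox\phi\iff\Box\phi$.
\end{itemize}

A \emph{frame} is a finite set with an acyclic relation $R$. We write $\prec$ for the transitive closure of $R$. The \emph{depth} of $w$ is the length of the longest path from $w$. A point $w$ is \emph{transitive} if $w\prec v$ implies $wRv$. Given a valuation, the usual forcing clauses determine $w\Vdash\sub\phi a$ uniquely, by recursion on depth and guard recursion. The formulas true throughout a model include \CHL\ and are closed under its rules. We have $w\Vdash\tbox\phi$ iff $v\Vdash\phi$ for all $v\succ w$.

\subsection{Arithmetic}
We treat $\EA={\rm I}\Delta_0+\exp$ as a single sentence. We use a standard coding in which a code exceeds the codes of its parts, $\num n$ has code at least $n$, and every proof can be padded to arbitrarily large proofs.

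For a formula $\tau(x)$, the sentence $\Box_\tau A$ says that there is a proof of $A$ in predicate logic each of whose assumptions satisfies $\tau$. For a sentence $F$, we write $\Box_F$ for provability from $F$.

Let $T\supseteq\EA$ be c.e. A \emph{$\Sigma_1$-axiomatisation} of $T$ is a $\Sigma_1$-formula that defines, in $\mathbb N$, a set of axioms for $T$. A \emph{presentation} is an elementary formula defining a set of sentences that contains \EA. A \emph{fragment} of $T$ is a sentence $F$ with $T\vdash F$ and $F\vdash\EA$.

Let $\tau$ be a $\Sigma_1$-axiomatisation of $T$. For each fragment $F$ we have $\EA\vdash\Box_FA\to\Box_\tau A$, since \EA\ verifies a fixed $\tau$-proof of $F$. So $\Box_\tau$ satisfies the first two L\"ob conditions. It also satisfies L\"ob's Rule \cite{look}: if $T\vdash\Box_\tau A\to A$, then some fragment $F$ proves $\Box_FA\to A$, and L\"ob's Theorem for $F$ applies.

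By \cite[Section 6]{chl}, every map $f$ from variables to sentences now extends to an \emph{interpretation} $\phi\mapsto\phi^f$ of all formulas. Modulo $T$-provable equivalence, it commutes with the connectives, sends $\Box$ to $\Box_\tau$, and is unique. Moreover, $T\vdash\phi^f$ whenever $\CHL\vdash\phi$. The \emph{logic of $\tau$} is the set of $\phi$ such that $T\vdash\phi^f$ for all $f$.

Let ${\sf T}(e,y,z)$ be Kleene's elementary predicate `$z$ is the halting computation of program $e$ on input $y$', verifiably functional in $z$. Over \EA, the scheme of $\Sigma_1$-collection is equivalent to the sentence
\[ \col:=\forall e,k\,\bigl(\forall y\leq k\,\exists z\,{\sf T}(e,y,z)\to\exists s\,\forall y\leq k\,\exists z\leq s\,{\sf T}(e,y,z)\bigr).\]
We need a well-known consequence of the construction of Paris and Kirby \cite{paki}.

\begin{lemma}\label{pk}
If $S$ is $\Sigma_3$ and $\EA+S$ is consistent, then so is $\EA+S+\neg\col$.
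\end{lemma}

\begin{proof}
Take a model of $\EA+S$ with a non-standard $c$ whose first coordinate witnesses $S$. The elements that are $\Sigma_1$-definable from $c$ form a $\Sigma_1$-elementary substructure. It inherits the $\Pi_2$-statements about $c$, so it satisfies $\EA+S$. In it, each $y\leq c$ is the output on input $c$ of a standard program, hence of a program below $c$. Collection would bound these computations and give an elementary injection of $[0,c]$ into $[0,c)$. This is impossible in \EA.
\end{proof}

\section{Pattern Logics}\label{modal}
In Subsection~\ref{patterns} we define a logic $\CHL_\Gamma$ for each set $\Gamma$ of patterns. In Subsection~\ref{kripke} we prove Kripke completeness.

\subsection{Patterns}\label{patterns}
The patterns are given by $\pi::=\top\mid\mk\mid\pi\wedge\pi\mid\Diamond\pi$. The formula $\pi^\ast$ is obtained from $\pi$ by replacing $\Diamond$ by $\tdia$ and the $i$-th occurrence of $\mk$ by $\Box p_i\wedge\neg\tbox p_i$. We define
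\[\CHL_\Gamma:=\CHL+\{\neg\pi^\ast\mid\pi\in\Gamma\}.\]
Thus $\CHL_\emptyset=\CHL$ and $\CHL_{\{\mk\}}=\GL^\circ$.

A \emph{marked frame} is a frame with a set $M$ of points that contains all non-transitive points. We evaluate patterns by reading $\mk$ as $M$ and $\Diamond$ as the diamond of $\prec$. If $\pi$ is true at $w$, we say that $w$ \emph{realises} $\pi$. A \emph{$\Gamma$-model} is a model on a marked frame in which no point realises a member of $\Gamma$.

The \emph{diagram} of a point $w$ is the pattern
\[\delta_w:=\mu_w\wedge\bigwedge\{\Diamond\delta_v\mid w\prec v\},\]
where $\mu_w$ is $\mk$ if $w\in M$ and $\top$ otherwise. The conjuncts are listed in a fixed order and without repetitions. So the points of a given depth, in all marked frames together, have only finitely many diagrams. Clearly $w$ realises $\delta_w$. By induction on $\pi$, with $\mk$ treated as a variable, we have:
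\begin{equation}\label{diag}
\text{if $w$ realises $\pi$, then }{\sf K}\vdash\delta_w\to\pi.
\end{equation}

\begin{lemma}\label{finite}
Every $\Gamma$ has a finite subset $\Gamma_0$ such that all $\Gamma_0$-models are $\Gamma$-models.
\end{lemma}

\begin{proof}
Up to trivial rearrangement, a pattern has the form $\mu\wedge\Diamond\pi_1\wedge\dots\wedge\Diamond\pi_k$ with $\mu\in\{\top,\mk\}$. So it is a finite tree with two possible labels. It is realised in a marked frame iff this tree can be mapped into the frame so that the strict tree order goes to $\prec$ and the nodes labeled $\mk$ go to $M$.

If the lemma fails, we find $\pi_0,\pi_1,\dots$ in $\Gamma$ and marked frames such that the $j$-th frame realises $\pi_j$ but no earlier $\pi_i$. By Kruskal's Theorem \cite{krus}, there are $i<j$ and an embedding of the tree of $\pi_i$ in that of $\pi_j$ which preserves the labels and the strict order. Then the $j$-th frame realises $\pi_i$, a contradiction.
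\end{proof}

\subsection{Kripke Completeness}\label{kripke}

\begin{theorem}\label{fmp}
$\CHL_\Gamma\vdash\phi$ iff $\phi$ is true throughout all $\Gamma$-models.
\end{theorem}

\begin{proof}
A point that forces $\Box\psi\wedge\neg\tbox\psi$ is not transitive, and hence is marked. So a point that forces an instance of $\pi^\ast$ realises $\pi$. This gives soundness.

For completeness, fix $\phi$. Let $\Psi$ be the set of the $\sub\phi{S_0a}$, for $\Box$-occurrences $a$. Let $\Phi$ consist of all $\sub\phi a$ together with $\Box\psi$ and $\tbox\psi$ for $\psi\in\Psi$. The \emph{type} ${\sf tp}(w)$ of a point is the conjunction of the members of $\Phi$ that it forces and the negations of the others. Put
\[\nu:=\bigvee_{\psi\in\Psi}(\Box\psi\wedge\neg\tbox\psi).\]
Let $\pi^\nu$ be $\pi$ with $\nu$ for $\mk$ and $\tdia$ for $\Diamond$. Since $\wedge$ and $\tdia$ distribute over disjunctions, $\pi^\nu$ is equivalent to a disjunction of instances of $\pi^\ast$. So $\CHL_\Gamma\vdash\neg\pi^\nu$ for $\pi\in\Gamma$.

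Call a rooted marked model \emph{tidy} if the marked points are precisely those that force $\nu$, and points $x\prec y$ always have different types. Tidy models have bounded depth. So there are only finitely many formulas ${\sf tp}(w)\wedge\delta_w^\nu$ with $w$ the root of a tidy model. Let $\gamma$ be their disjunction. We claim that $\CHL\vdash\Box\gamma\to\gamma$.

Let $X$ be a maximal \CHL-consistent set containing $\Box\gamma$. For each $\psi\in\Psi$ with $\Box\psi\notin X$, choose a maximal consistent $Y\supseteq\{\chi\mid\Box\chi\in X\}$ containing $\neg\psi$. For each $\psi\in\Psi$ with $\tbox\psi\notin X$, choose such a $Y$ containing $\neg(\psi\wedge\tbox\psi)$. Each chosen $Y$ contains $\gamma$, and so contains ${\sf tp}(y)\wedge\delta^\nu_y$ for the root $y$ of some tidy model $\mathcal K_Y$. Then $\tdia\delta^\nu_y\in X$. By the transitivity of $\tbox$, we get
\begin{equation}\label{seen}
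\tdia\delta_z^\nu\in X\text{ for every point $z$ of every $\mathcal K_Y$.}
\end{equation}

Form the disjoint union of the $\mathcal K_Y$ and add a root $w$ that forces the variables in $X$. If $\nu\in X$, we mark $w$ and let it see just the old roots. If $\nu\notin X$, we leave $w$ unmarked and let it see all old points. The result is a marked model.

We verify that ${\sf tp}(w)\in X$. Let $\psi\in\Psi$. If $\Box\psi$ or $\tbox\psi$ is not in $X$, it fails at $w$ by the choice of the sets $Y$. If $\tbox\psi\in X$, then all old roots force $\psi\wedge\tbox\psi$, so $w\Vdash\tbox\psi$. Suppose $\Box\psi\in X$. If $\nu\in X$, then $w\Vdash\Box\psi$ because the old roots force $\psi$. If $\nu\notin X$, then $\tbox\psi\in X$, and again $w\Vdash\Box\psi$. The remaining members of $\Phi$ are handled by guard induction. In particular, $w$ is marked iff $w\Vdash\nu$.

By \eqref{seen} we have $\delta^\nu_w\in X$. So, if the new model is tidy, then $\gamma\in X$. If it is not, some old point $z$ has the same type as $w$. The submodel generated by $z$ is tidy, and ${\sf tp}(z)\in X$. Since $z$ is marked iff $\nu\in X$, we have $\delta_z^\nu\in X$ by \eqref{seen}. Again $\gamma\in X$. This proves the claim, and L\"ob's Rule yields $\CHL\vdash\gamma$.

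Now suppose $\CHL_\Gamma\nvdash\phi$. Then some disjunct ${\sf tp}(w)\wedge\delta_w^\nu$ is $\CHL_\Gamma$-consistent with $\neg\phi$, and so $w\nVdash\phi$. If a point of the model with root $w$ realised some $\pi\in\Gamma$, then \eqref{diag} would give $\CHL\vdash\delta_w^\nu\to(\pi^\nu\vee\tdia\pi^\nu)$. But $\CHL_\Gamma$ refutes the consequent. So this model is a $\Gamma$-model.
\end{proof}

\begin{corollary}\label{decidable}
$\CHL_\Gamma$ is finitely axiomatised over \CHL\ and decidable.
\end{corollary}

\begin{proof}
By Lemma~\ref{finite} and Theorem~\ref{fmp}, $\CHL_\Gamma=\CHL_{\Gamma_0}$ for a finite $\Gamma_0$. So both the proofs and the finite countermodels can be enumerated.
\end{proof}

\section{Explicit Definability}\label{explicit}
We show that excluding any pattern at all makes the cycles eliminable, and that in \CHL\ itself they are far from eliminable.

\subsection{The Synonymy}
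Following \cite{chl}, two logics are \emph{synonymous} if there are translations in both directions that preserve theoremhood and that, modulo provable equivalence, fix the variables, commute with the connectives, $\Box$ and substitution, and are mutually inverse.

\begin{theorem}\label{synonymy}
Suppose $\Gamma\neq\emptyset$. Then every formula is $\CHL_\Gamma$-equivalent to an acyclic one. Hence every extension of $\CHL_\Gamma$ is synonymous with its acyclic fragment.
\end{theorem}

\begin{proof}
Let $\Gamma$ contain a pattern of modal depth $n$. The first point of any path $x_0R\dots Rx_n$ of marked points realises that pattern. So, in a $\Gamma$-model, every path $x_0R\dots Rx_n$ contains a transitive point. By Theorem~\ref{fmp}, we may argue semantically in $\Gamma$-models. We note two consequences.
\begin{enumerate}[i.]
\item If $x\prec y$, there is a path of length at most $n+1$ from $x$ to $y$. So $\tbox\chi$ is equivalent to $\Box^+\chi:=\bigwedge_{i=1}^{n+1}\Box^i\chi$.
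\item Put $\varepsilon^{[0]}:=\varepsilon$ and $\varepsilon^{[i+1]}:=\varepsilon\vee\Box\varepsilon^{[i]}$. If $\varepsilon$ holds at all transitive points, then $\varepsilon^{[n]}$ holds everywhere.
\end{enumerate}

We use induction on the number of $\Box$-occurrences in $\phi$. If there are none, $\phi$ is acyclic. For each $\Box$-occurrence $a$, let $\psi_a:=\sub\phi{S_0a}$. As in the de Jongh-Sambin algorithm, we turn $a$ into a leaf labeled $\top$. In the modified graph, the vertex $S_0a$ generates a formula with fewer $\Box$-occurrences. Let $\theta_a$ be an acyclic equivalent of it.

If $y\Vdash\tbox\psi_a$, then $\sub\phi a$ holds at $y$ and at all points above $y$. So, at these points, the modification does not change the value of any vertex. Thus,
\begin{equation}\label{dj}
\tbox\psi_a\to(\psi_a\iff\theta_a)\text{ is valid.}
\end{equation}
It follows that $\tbox\psi_a$ implies $\tbox\theta_a$. Conversely, if $\psi_a$ fails somewhere above $x$, then by \eqref{dj} $\theta_a$ fails at a $\prec$-maximal such point. So $\tbox\psi_a$ is equivalent to the acyclic formula $\eta_a:=\Box^+\theta_a$. By \eqref{dj} again, $\Box(\tbox\psi_a\to\psi_a)$ is equivalent to the acyclic formula $\zeta_a:=\Box(\eta_a\to\theta_a)$.

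The implications $\eta_a\to\Box\psi_a$ and $\Box\psi_a\to\zeta_a$ are valid. At a transitive point $x$ we also have $\zeta_a\to\eta_a$, since $x$ sees any maximal point above it where $\psi_a$ fails. So the acyclic formula $\varepsilon:=\bigwedge_a(\zeta_a\to\eta_a)$ holds at all transitive points. Wherever $\varepsilon$ holds, each $\sub\phi a$ is equivalent to $\eta_a$.

We define acyclic formulas $\phi^i_c$, for all vertices $c$, by recursion on $i$ and guard recursion. For a $\Box$-occurrence $a$, we put
\[\phi_a^0:=\eta_a,\qquad \phi_a^{i+1}:=(\varepsilon\wedge\eta_a)\vee(\neg\varepsilon\wedge\Box\phi^i_{S_0a}).\]
At any other vertex $c$, we apply the label of $c$ to the formulas $\phi^i_{c'}$ of its successors $c'$. By induction on $i$ and guard induction, $\varepsilon^{[i]}\to(\phi_c^i\iff\sub\phi c)$ is valid. By (ii), $\phi$ is equivalent to $\phi^n_r$, where $r$ is the root.

For the synonymy, we send each formula to an acyclic equivalent, and we use the inclusion in the other direction. Both maps are the identity modulo provable equivalence, so they have the required properties.
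\end{proof}

For $\Gamma=\{\mk\}$, the $\Gamma$-models are the finite strict partial orders, and the acyclic fragment is \GL. This case is the synonymy theorem of \cite{chl}.

\subsection{Finitely Many Operators}
The introduction of \cite{chl} raises the option of regaining explicit definability by adding operators to the ordinary language. By an \emph{operator} we mean a formula $O(p_1,\dots,p_j)$, applied by substitution. The connectives, $\Box$ and $\tbox$ are examples.

\begin{theorem}\label{operators}
The G\"odel fixed point $\digamma p.\neg\Box p$ is not \CHL-equivalent to an acyclic formula. For every finite set of operators, there is an $\ell$ such that $G_\ell:=\digamma p.\neg\Box^\ell p$ is not \CHL-equivalent to a formula built from variables by these operators.
\end{theorem}

\begin{proof}
Consider $\omega$ with $(k+1)Rk$ and all variables false. Each point generates a finite frame, so \CHL\ is sound here. Each formula defines a sequence of truth values. The sequence of $G_\ell$ consists of alternating blocks of length $\ell$, so its eventual periods are the multiples of $2\ell$. Acyclic formulas are eventually constant. This proves the first claim.

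Suppose that each given operator has at most $d$ $\Box$-occurrences. Apply one of them to arguments with a common eventual period $P$. The \emph{state} at $k$ is the tuple of values of the $\Box$-occurrences of the operator at $k$. The state and the values of the arguments at $k$ determine the value of the result at $k$ and the state at $k+1$. So, for large $k$ in a fixed residue class modulo $P$, the state at $k+P$ is a fixed function of the state at $k$. Hence the result has an eventual period $rP$ with $r\leq2^d$.

By induction, every formula built by the operators has an eventual period with no prime factor above $2^d$. We take for $\ell$ a prime above $2^d$.
\end{proof}

\section{Arithmetical Interpretations}\label{arith}
We fix a c.e.\ theory $T\supseteq\EA$. Subsection~\ref{sound} proves soundness and Subsection~\ref{limits} provides our main tool. Completeness is proved in Subsection~\ref{complete} and the dichotomy in Subsection~\ref{two}.

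\subsection{Soundness}\label{sound}
For a fragment $F$, let $\pi^F$ be $\pi$ with $\neg\col$ for $\mk$ and $\Diamond_F$ for $\Diamond$. We define $\pi^\beta$ in the same way for a presentation $\beta$. We put
\[\Gamma_T:=\{\pi\mid T\vdash\neg\pi^F\text{ for some fragment $F$ of $T$}\},\qquad\CHL_T:=\CHL_{\Gamma_T}.\]
If $F'\vdash F$, then $\EA\vdash\pi^{F'}\to\pi^F$. So, for finitely axiomatised $T$, it is enough to consider $F=T$.

\begin{theorem}\label{soundness}
The logic of every $\Sigma_1$-axiomatisation $\tau$ of $T$ contains $\CHL_T$.
\end{theorem}

\begin{proof}
Fix $f$. We first show that, for a $\Sigma_1$-sentence $S$,
\begin{equation}\label{sigma}
\text{if }T\vdash S\to(\Box\psi)^f,\text{ then }T\vdash S\to(\tbox\psi)^f.
\end{equation}
Let $C$ be $S\to(\tbox\psi)^f$. By $\Sigma_1$-completeness, $T\vdash S\to\Box_\tau S$. So, in $T$, the assumptions $\Box_\tau C$ and $S$ give $\Box_\tau(\psi\wedge\tbox\psi)^f$, and hence $(\tbox\psi)^f$. Thus $T\vdash\Box_\tau C\to C$, and L\"ob's Rule applies.

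Next we show that $T\vdash\chi^f\to\pi^F$, for every fragment $F$ and every instance $\chi$ of $\pi^\ast$. We use induction on $\pi$. The cases of $\top$ and $\wedge$ are trivial.

Let $\pi=\mk$ and $\chi=(\Box\psi\wedge\neg\tbox\psi)$. Let $S$ be the $\Sigma_1$-sentence saying that there are a proof of $\psi^f$ and a common bound for witnesses that its assumptions satisfy $\tau$. Then $\EA\vdash S\to\Box_\tau\psi^f$, and $\EA+\col$ proves the converse. By \eqref{sigma}, $T+\col\vdash\neg\chi^f$.

Let $\pi=\Diamond\rho$ and $\chi=\tdia\chi_0$. Take $S:=\Box_F\neg\rho^F$. By the induction hypothesis and necessitation, $T\vdash S\to\Box_\tau\neg\chi_0^f$. By \eqref{sigma}, $T\vdash S\to\neg\chi^f$.

So $T$ proves the interpretations of all axioms of $\CHL_T$. The rules preserve this property.
\end{proof}

\subsection{Axioms from Limits}\label{limits}
A failure of collection is a failure of the finite sets of theorems to be jointly consistent, in the following sense.

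\begin{lemma}\label{overflow}
$\EA+\neg\col$ proves: there is a sequence of sentences $C_0,\dots,C_k$ such that each $C_y$ is provable in \EA\ and their conjunction is refutable in \EA.
\end{lemma}

\begin{proof}
Reason in $\EA+\neg\col$, and let $e,k$ be a counterexample to $\col$. For $y\leq k$, let $C_y$ be
\[\exists y'\leq\num k\;\exists z,z'\,\bigl({\sf T}(\num e,\num y,z)\wedge{\sf T}(\num e,y',z')\wedge z<z'\bigr).\]
For each $y\leq k$, the computation on $y$ is not a bound for the others. So $C_y$ is provable, by formalised $\Sigma_1$-completeness.

Let ${\sf Max}(e,j)$ say: if $e$ halts on all inputs $y\leq j$, then one of these computations is the largest. There are fixed \EA-proofs of $\forall e\,{\sf Max}(e,0)$ and of $\forall e,j\,({\sf Max}(e,j)\to{\sf Max}(e,j+1))$. Applying the second one $k$ times, we get a proof of ${\sf Max}(\num e,\num k)$ whose code is elementary in $e$ and $k$. The statement that every $y\leq\num k$ is one of $\num0,\dots,\num k$ also has a proof of elementary size. Together these refute $\bigwedge_{y\leq k}C_y$.
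\end{proof}

We say that a function $g$ \emph{has limit} $D$ if $g(t)=D$ for all sufficiently large $t$.

\begin{lemma}\label{limit}
Let $\beta$ be a presentation and let $g$ be an elementary function whose values are, verifiably, sentences. There is a $\Sigma_1$-formula $\tau=\tau[\beta,g]$ for which \EA\ proves the following, for all sentences $A$ and $D$.
\begin{enumerate}[i.]
\item Every $\beta$-axiom is a $\tau$-axiom, and every $\tau$-axiom is a $\beta$-theorem.
\item If $\col$ holds or $g$ is constantly $\top$, then $\Box_\tau A\iff\Box_\beta A$.
\item If $\col$ fails and $g$ has limit $D$, then $\Box_\tau A\iff\Box_\beta(D\to A)$.
\item If $\col$ fails and $g$ has no limit, then $\Box_\tau\bot$.
\end{enumerate}
Moreover, if $g$ is constantly $\top$ in $\mathbb N$, then $\EA\vdash\tau(\num n)\iff\beta(\num n)$ for every $n$.
\end{lemma}

\begin{proof}
Let $g'(t):=g(t)$ if $g(t+1)=g(t)$, and $g'(t):=\bot$ otherwise. We let $\tau(x)$ say that either $\beta(x)$, or there are $t$ and $C$ such that
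\begin{itemize}
\item $x$ is the sentence $C\vee g'(t)$,
\item $C$ has a $\beta$-proof $p\leq t$, and
\item $g'(t_0)\neq\top$ for some $t_0\leq C$.
\end{itemize}
The third clause gives the final claim of the lemma, and the case of (ii) where $g$ is constantly $\top$. We reason in \EA. Item (i) is clear. Under $\col$, we can bound the $\beta$-proofs of the assumptions of a $\tau$-proof and insert them. This gives (ii).

Suppose $g(t)=D$ for all $t\geq s$. Then each $\tau$-axiom $x$ is a $\beta$-axiom, or has the form $C\vee D$, or is a disjunction whose first disjunct has a $\beta$-proof below $s$. In each case, $x$ has a proof from $\beta$ and $D$ that is elementarily bounded in $x$ and $s$. These proofs can be inserted without collection. So $\Box_\tau A\to\Box_\beta(D\to A)$.

Now suppose that $\col$ fails and that $g'(t)=D$ for arbitrarily large $t$. We show $\Box_\tau D$. We may assume $D\neq\top$. Fix $t_0$ with $g'(t_0)=D$, and take $C_0,\dots,C_k$ from Lemma~\ref{overflow}. By adding the conjunct $\num{t_0}=\num{t_0}$, we arrange that $C_y\geq t_0$. For any given $y\leq k$, there are a $\beta$-proof $p$ of $C_y$ and a $t\geq p$ with $g'(t)=D$. So each $C_y\vee D$ is a $\tau$-axiom. The refutation of $\bigwedge_yC_y$ yields a proof of $D$ from \EA\ and the sentences $C_y\vee D$. Every assumption of this proof satisfies $\tau$, so $\Box_\tau D$.

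This completes (iii). If $g$ has no limit, then $g'(t)=\bot$ for arbitrarily large $t$, by elementary induction. So we also have (iv).
\end{proof}

\subsection{Completeness}\label{complete}
Let $W$ be the disjoint union of all $\Gamma_T$-models in which only finitely many variables are true anywhere. We code a point, together with the model it belongs to, as a positive number. By Lemma~\ref{finite}, the set $W$ is elementary. So are $R$, $\prec$, $M$ and the valuation. We use a natural coding, so that \EA\ verifies the transitivity of $\prec$ and the description of each standard model. We add a point $0$ with $0\prec w$ for all $w\in W$.

We first choose a suitable presentation of $T$. The method, cutting off the enumeration of the axioms when something goes wrong, goes back to Feferman \cite{fefe}.

\begin{lemma}\label{slow}
$T$ has a presentation $\beta$ such that $T+\delta_w^\beta$ is consistent for all $w\in W$.
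\end{lemma}

\begin{proof}
By Craig's trick, $T$ has a presentation $\alpha$. By the fixed point lemma, there is an elementary $\beta(x)$ saying: either $x$ is \EA, or $\alpha(x)$ holds and there are no $p,w\leq x$ such that $w\in W$ and $p$ is an $\alpha$-proof of $\neg\delta_w^\beta$.

Suppose there is such a pair $p,w$, and take one with $\max(p,w)$ minimal. Then, verifiably in \EA, the formula $\beta$ defines a specific finite set. This set contains the assumptions of $p$. Its conjunction $F$ is a fragment of $T$, and $\EA\vdash\delta_w^\beta\iff\delta_w^F$. So $\delta_w\in\Gamma_T$. This is impossible, since $w$ realises $\delta_w$ and lies in a $\Gamma_T$-model. So there is no such pair, and $\beta$ defines the same set as $\alpha$.
\end{proof}

\begin{theorem}\label{main}
There are a $\Sigma_1$-axiomatisation $\tau$ of $T$ and an $f$ such that, for all $\phi$,
\[\CHL_T\vdash\phi\quad\text{iff}\quad T\vdash\phi^f.\]
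So $\CHL_T$ is the logic of $\tau$, and it is the least logic of a $\Sigma_1$-axiomatisation of $T$. It is decidable, and finitely axiomatised over \CHL. The formula $\tau$ binumerates an elementary axiom set of $T$ in \EA.
\end{theorem}

\begin{proof}
By Theorem~\ref{soundness} and Corollary~\ref{decidable}, it remains to construct $\tau$ and $f$ and to prove the direction from right to left. Take $\beta$ as in Lemma~\ref{slow}.

\emph{The Solovay function.} By the fixed point lemma, we find an elementary function $h$ and a formula $\lambda$ as follows.
\begin{itemize}
\item $h(0)=0$. If $t$ is a $\beta$-proof of $\neg\lambda(\num v)$ and $h(t)\prec v$, then $h(t+1)=v$. Otherwise $h(t+1)=h(t)$.
\item $\lambda(v)$ says that $h$ has limit $v$ and that, if $v\in M$, then $\neg\col$.
\end{itemize}
For $w\in W$, we write $\lambda_w$ for $\lambda(\num w)$ and $r_w$ for $\exists t\;h(t)=\num w$. In \EA, the function $h$ is weakly increasing for $\prec$. Since proofs can be padded, we have
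\begin{equation}\label{forth}
\EA\vdash\lambda_w\to\Diamond_\beta\lambda_v,\text{ whenever }w\prec v.
\end{equation}

We show, by induction on the depth of $w\in W$, that \EA\ proves
\[\text{(a) }\ (r_w\wedge\delta_w^\beta)\to\lambda_w,\qquad\text{(b) }\ r_w\to\Box_\beta\neg\delta_w^\beta.\]
For (a), assume $r_w$ and $\delta_w^\beta$. If $h$ ever leaves $w$, we have $r_v$ for one of the finitely many $v\succ w$. Then (b) for $v$ contradicts the conjunct $\Diamond_\beta\delta_v^\beta$ of $\delta^\beta_w$. So $h$ has limit $w$. If $w\in M$, the first conjunct of $\delta_w^\beta$ is $\neg\col$. Hence $\lambda_w$. For (b), note that $r_w$ implies $\Box_\beta r_w$, by $\Sigma_1$-completeness, and $\Box_\beta\neg\lambda_w$, by the definition of $h$. Now apply (a) under $\Box_\beta$.

Suppose that, in $\mathbb N$, the function $h$ reaches some $w\in W$. Then $T$ proves $r_w$ and $\neg\lambda_w$. By (a), it proves $\neg\delta_w^\beta$, contradicting the choice of $\beta$. So $h$ is constantly $0$ in $\mathbb N$. It follows that $T+\lambda_w$ is consistent for every $w\in W$.

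\emph{The axiomatisation.} Let $D_w$ be the sentence $\exists v\,(\num wRv\wedge\lambda(v))$. For standard $w$, it is \EA-equivalent to $\bigvee_{wRv}\lambda_v$. Put $g(t):=\top$ if $h(t)=0$, and $g(t):=D_{h(t)}$ otherwise. Let the presentation $\beta^+$ consist of the $\beta$-axioms and the sentences $g(t)\wedge\num t=\num t$ with $h(t)\in W\setminus M$. We take $\tau:=\tau[\beta^+,g]$. In $\mathbb N$, the function $g$ is constantly $\top$ and $\beta^+$ agrees with $\beta$. So $\tau$ defines, and binumerates in \EA, the same set as $\beta$. We claim that, for $w\in W$,
\begin{equation}\label{key}
\EA+\lambda_w\vdash\Box_\tau A\iff\Box_\beta(D_w\to A).
\end{equation}
Reason in $\EA+\lambda_w$. The function $g$ has limit $D_w$. Apart from padding, each new axiom of $\beta^+$ is $D_u$ for one of the finitely many unmarked $u\in W$ with $u\preceq w$. Such a $u$ is transitive, so $wRv$ implies $uRv$, and $D_w$ provably implies $D_u$. Hence $\Box_{\beta^+}(D_w\to A)$ is equivalent to $\Box_\beta(D_w\to A)$. If $\col$ fails, Lemma~\ref{limit}(iii) now gives \eqref{key}. If $\col$ holds, then $w$ is unmarked, so $\Box_{\beta^+}D_w$, and Lemma~\ref{limit}(ii) gives \eqref{key}.

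From \eqref{forth} and \eqref{key} we obtain
\begin{equation}\label{sim}
\EA\vdash\lambda_w\to\Bigl(\Box_\tau\bigvee_{wRv}\lambda_v\;\wedge\bigwedge_{wRv}\Diamond_\tau\lambda_v\Bigr).
\end{equation}

\emph{The interpretation.} Let $f(p)$ say that $h$ has a limit in $W$ at which $p$ is true. Fix $\phi$. We show, for all $w\in W$ and all vertices $a$, that $T+\lambda_w$ proves $(\sub\phi a)^f$ if $w\Vdash\sub\phi a$, and refutes it otherwise. We use induction on the depth of $w$, with a subsidiary guard induction. The cases of the variables and the connectives are immediate.

Let $a$ be a $\Box$-occurrence and put $\psi:=\sub\phi{S_0a}$. If $w\Vdash\Box\psi$, the induction hypothesis gives $T\vdash\bigvee_{wRv}\lambda_v\to\psi^f$. So $T+\lambda_w\vdash\Box_\tau\psi^f$, by necessitation and \eqref{sim}. If $wRv$ and $v\nVdash\psi$, then $T\vdash\lambda_v\to\neg\psi^f$. So $T+\lambda_w\vdash\neg\Box_\tau\psi^f$, in the same way.

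Finally, suppose $\CHL_T\nvdash\phi$. By Theorem~\ref{fmp}, $\phi$ fails at some $w\in W$. Then the consistent theory $T+\lambda_w$ refutes $\phi^f$. So $T\nvdash\phi^f$.
\end{proof}

\subsection{The Dichotomy}\label{two}

\begin{theorem}\label{dichotomy}
Exactly one of the following holds.
\begin{enumerate}[i.]
\item $T+\neg\col\vdash\Box^n_{F\wedge\neg\col}\bot$ for some fragment $F$ and some $n$. In this case, the logic of every $\Sigma_1$-axiomatisation of $T$ is synonymous with its acyclic fragment.
\item Some $\Sigma_1$-axiomatisation $\tau$ of $T$ has the logic \CHL. In this case, the G\"odel sentence of $\Box_\tau$ is not $T$-equivalent to the interpretation of a closed acyclic formula, and no finite set of operators defines all fixed points of $\Box_\tau$.
\end{enumerate}
Case \textup{(ii)} holds if $T$ is $\Sigma_1$-sound and has a set of $\Sigma_3$ axioms.
\end{theorem}

\begin{proof}
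Let $\kappa_0:=\mk$ and $\kappa_{n+1}:=\mk\wedge\Diamond\kappa_n$. In {\sf K}, the pattern $\kappa_n$ implies every pattern of modal depth at most $n$. Also, $\kappa_n^F$ is \EA-equivalent to $\neg\col\wedge\neg\Box^n_{F\wedge\neg\col}\bot$. So the condition in (i) says that $\Gamma_T\neq\emptyset$.

If it holds, Theorems~\ref{soundness} and \ref{synonymy} give the synonymy, and Theorem~\ref{operators} shows that no axiomatisation has the logic \CHL. If it fails, Theorems~\ref{main} and \ref{operators} give (ii).

Let $T$ be $\Sigma_1$-sound with $\Sigma_3$ axioms, and let $F$ be a fragment. We show by induction that $T+\neg\col+\pi^F$ is consistent. The sentence $\pi^F$ is a conjunction of copies of $\top$ and $\neg\col$ and of $\Pi_1$-sentences $\Diamond_F\rho^F$. The latter are true by the induction hypothesis, and hence jointly consistent with $T$. By Lemma~\ref{pk} and compactness, we may add $\neg\col$. So $\Gamma_T=\emptyset$.
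\end{proof}

The bound $\Sigma_3$ is optimal, since $\EA+\col$ is sound, has $\Pi_3$ axioms, and falls under (i). For \EA\ itself we can say a little more.

\begin{corollary}\label{ea}
There is a $\Sigma_1$-formula $\tau$ that binumerates $\{\EA\}$ in \EA\ and has the logic \CHL. In the acyclic language its logic is {\sf K}. Moreover, \EA\ proves that every $\tau$-axiom is an \EA-theorem, and $\EA+\col\vdash\Box_\tau A\iff\Box_\EA A$.
\end{corollary}

\begin{proof}
By the last paragraph of the previous proof, $\Gamma_\EA=\emptyset$, and the presentation $\beta$ of $\{\EA\}$ has the property of Lemma~\ref{slow}. Any model becomes an $\emptyset$-model when we mark all its points. So, in the proof of Theorem~\ref{main}, we may restrict $W$ to models in which every point is marked. Then $\beta^+$ is verifiably $\beta$, and Lemma~\ref{limit}(i,ii) applies. Finally, {\sf K} is the acyclic logic of the finite acyclic frames.
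\end{proof}

\section{An Example}\label{exsec}
Theorem~\ref{main} identifies the least logic of a $\Sigma_1$-axiomatisation. One might expect that an axiomatisation of \EA\ which does satisfy the third L\"ob condition has the logic \GL, as elementary ones do \cite{jjm,arbe}. We show that this is false.

\begin{theorem}\label{example}
There is a $\Sigma_1$-formula $\tau$ that binumerates $\{\EA\}$ in \EA\ such that, for every sentence $A$, the theory \EA\ proves
\[\Box_\tau A\to\Box_\tau\Box_\tau A\qquad\text{and}\qquad\Box_\tau\Box_\tau\Box_\tau\bot\to\Box_\tau(\Box_\tau A\vee\Box_\tau\neg A).\]
Hence $\Box_\tau$ coincides with $\tbox_\tau$, and its acyclic logic properly extends \GL.
\end{theorem}

\begin{proof}
Let $Y$ be $\neg\col\wedge\Box_\EA\bot$. It is consistent with \EA, by the Second Incompleteness Theorem and Lemma~\ref{pk}. An \emph{$n$-description} is a conjunction that lists, for each sentence $A\leq n$ in turn, one of $A$ and $\neg A$. We order the $n$-descriptions by their codes.

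Given a sentence $H$, we call the least \EA-proof of $H$, if there is one, the \emph{trigger}. We define $\beta$ and $g$, uniformly in $H$.
\begin{itemize}
\item The $\beta$-axioms are \EA\ and, if $n$ is the trigger, $\neg\col\wedge\num n=\num n$.
\item If there is no trigger $n\leq t$, then $g(t):=\top$. Otherwise, $g(t):=\Box_\EA\bot\wedge P$, where $P$ is the first $n$-description such that $Y\wedge P$ has no \EA-refutation below $t$. If there is no such $P$, then $g(t):=\bot$.
\end{itemize}
Let $\tau:=\tau[\beta,g]$. By the fixed point lemma, we choose $H$ with $\EA\vdash H\iff\Box_\tau\Box_\tau\bot$.

\emph{There is no trigger in $\mathbb N$.} Suppose $n$ is the trigger. Let $P$ be the first $n$-description consistent with $\EA+Y$. By Lemma~\ref{pk}, there is a model of $\EA+\neg\col$ that satisfies the true $\Pi_1$-sentence $\Diamond_\EA(Y\wedge P)$. In this model, $n$ is the trigger, and the earlier descriptions have standard refutations. So $g$ has limit $\Box_\EA\bot\wedge P$ there. By Lemma~\ref{limit}(iii), the model satisfies $\Box_\tau\bot\iff\Box_\EA\neg(Y\wedge P)$, and hence $\neg\Box_\tau\bot$. Thus $\EA+\neg\col\nvdash\Box_\tau\bot$. In $\mathbb N$, by Lemma~\ref{limit}(ii), $\Box_\tau$ is provability in $\EA+\neg\col$. So $H$ is false, although \EA\ proves it. This is a contradiction. It follows that $\tau$ binumerates $\{\EA\}$.

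\emph{The third L\"ob condition.} Reason in \EA. If $\col$ holds or there is no trigger, then $\Box_\tau A$ implies the $\Sigma_1$-sentence $\Box_\beta A$. So we have $\Box_\EA\Box_\beta A$, and hence $\Box_\tau\Box_\tau A$. If $\col$ fails and there is a trigger, then $\Box_\tau\Box_\EA\bot$, by Lemma~\ref{limit}(iii,iv). Again $\Box_\tau\Box_\tau A$.

\emph{The extra principle.} Fix a standard $A$. Since there is no trigger in $\mathbb N$, the theory \EA\ proves that any trigger exceeds the code of $A$. So it proves that, given a trigger, any limit of $g$ is $\bot$ or has $A$ or $\neg A$ as a conjunct. By Lemma~\ref{limit}(iii,iv),
\begin{equation}\label{decide}
\EA\vdash(\Box_\EA H\wedge\neg\col)\to(\Box_\tau A\vee\Box_\tau\neg A).
\end{equation}
Reason in \EA\ and assume $\Box_\tau\Box_\tau\Box_\tau\bot$, that is, $\Box_\tau H$. If there were no trigger, then $\Box_\tau$ would be $\Box_\EA$, and we would have $\Box_\EA H$ after all. So $\Box_\EA H$ holds. Then we have $\Box_\tau\Box_\EA H$, by $\Sigma_1$-completeness, and $\Box_\tau\neg\col$, by the definition of $\beta$. Applying \eqref{decide} under $\Box_\tau$ gives the desired conclusion.

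The logic of $\tau$ contains $\GL^\circ$, so $\Box_\tau$ and $\tbox_\tau$ coincide. Finally, the formula $\Box\Box\Box\bot\to\Box(\Box p\vee\Box\neg p)$ is not in \GL. It fails at the root $w$ of the transitive tree with $w\prec v$ and $v\prec u_0,u_1$, where $p$ holds at $u_0$ only.
\end{proof}

\begin{question}
We have found the least logic of a $\Sigma_1$-axiomatisation of each $T$, but we have not classified the larger ones. Which extensions of \CHL\ are logics of $\Sigma_1$-axiomatisations of \EA? Our results also leave open the questions in \cite{chl} about the particular axiomatisation $\sigma$ of \cite{look}.
\end{question}

\end{document}
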